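# Stable Turing patterns and chimera states in 2D SQUID metamaterials at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that two-dimensional lattices of rf SQUIDs in a uniform ac flux support Turing-like patterns and chimera states. We prove that states of both kinds exist and are exponentially stable, with no weak-coupling assumption and with constants independent of the lattice size. For every SQUID parameter $\beta$, every coupling $-1/4<\lambda<0$ and every sufficiently small loss, a sinusoidal drive can be chosen that makes the synchronized state Turing unstable and stabilizes prescribed stripes, spots or, on an $N\times N$ lattice, $2^N$ labyrinths at once. Under the same hypotheses, a drive at twice the geometric resonance frequency stabilizes chimeras in which each lattice diagonal independently stays synchronized or takes one of arbitrarily many period-doubled states. The dc flux switches these chimeras off and on. For small $\beta$ we also prove that the synchronized state, labyrinths and chimeras coexist near the geometric resonance at moderate drive.

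**A SQUID is a superconducting ring closed by a Josephson junction. When an array of identical SQUIDs is driven uniformly, it need not respond uniformly. It can form stripes, spots and labyrinths, or split into a coherent and an incoherent domain, which is called a chimera state. The usual way to prove that such states are stable is to start from uncoupled oscillators and add a coupling much weaker than the damping. In a low-loss superconducting array this is a severe restriction.**

**Here we remove it by using a property of the Josephson nonlinearity. At certain oscillation amplitudes a SQUID stops amplifying small disturbances. If every SQUID oscillates at one of these amplitudes, the state is stable however they are arranged. We construct patterns and chimeras that meet this condition.**

## I. Introduction

Arrays of Superconducting QUantum Interference Devices (SQUIDs) are tunable, multistable metamaterials [1,2], and their collective states can be imaged element by element [3]. Chimera states were found numerically in one-dimensional arrays with nonlocal and with local coupling [4], and the numerical study of localized states continues [5].

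For the square lattice, Hizanidis, Lazarides and Tsironis [6] reported labyrinths, stripes, spots and chimeras. They observed that the chimeras vanish and return as the dc flux is varied, and that they can coexist with Turing-like patterns. Their evidence is numerical, and they noted that forcing and multistability obstruct the standard Turing analysis. For the driven cubic Klein–Gordon lattice, Vanossi *et al.* [7] derived the unstable band of the uniform state from a Mathieu equation and obtained the final patterns by simulation.

Rigorous constructions of irregular stable lattice states usually proceed by continuation from zero coupling [8,9]. A different source of irregular solutions is the theory of perfect, or balanced, colorings. Its "diagonal trick" gives infinitely many two-color patterns on the square lattice [10,11]. For scalar reaction–diffusion lattices, the stability of such a pattern is decided by a small quotient system [12]. That reduction is not available for driven oscillators with inertia, where waves of any wavevector can be amplified parametrically.

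In this work we prove that the model of Ref. [6] has stable patterns and stable chimeras, that they coexist, and that the dc flux controls them. The results hold throughout the range of coupling in which the linear lattice is stable, and $|\lambda|$ may be arbitrarily large compared with both the loss and the nonlinearity. We know of no earlier proof of this kind. The colorings come from Refs. [10,11], and the diagonal states are analogous to compact flat-band breathers [13]. The new ingredients are a stability criterion that is checked one SQUID at a time and the construction of states that satisfy it.

## II. Single SQUID dynamics

In units of the flux quantum and of the geometric resonance frequency, a single SQUID obeys

$$\ddot\phi+\gamma\dot\phi+\phi+\beta\sin(2\pi\phi)=\phi_{dc}+\phi_{ac}\cos\Omega\tau, \tag{1}$$

where $\gamma>0$ is the loss coefficient and $\beta>0$ is the SQUID parameter. Put $b=2\pi\beta$ and $\alpha=2\pi\phi_{dc}$. We will need motions whose Josephson phase is

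$$\theta=2\pi\phi=\alpha+R\cos\Omega t+u(t). \tag{2}$$

Here $t$ is a shifted time, $u$ has period $T=2\pi/\omega$, and $\Omega=q\omega$ with $q=1$ or $2$. The junction supplies a force $F=b\sin\theta$ and a stiffness $Q=b\cos\theta$. For a $T$-periodic function $f$ we write

$$f_p=\frac1T\int_0^Tfe^{-ip\omega t}dt,\qquad \|f\|_*=\max_{0\le t\le T}\Big|\int_0^tf\Big|.$$

When $R$ is large, the junction acts mainly at the turning points $t_j=j\pi/\Omega$. Define

$$\epsilon=b\sqrt{2/(\pi R)},\qquad \chi=R-\pi/4 \pmod{2\pi}.$$

**Lemma 1.** *Let $R\ge2$, let $g$ be $T$-periodic and $C^1$, and put $f=be^{iR\cos\Omega t}g$. Then $\|f\|_*\le C\epsilon\|g\|_{C^1}$ and*

$$f_0=\frac{\epsilon}{2q}\sum_{j=0}^{2q-1}e^{i(-1)^j\chi}g(t_j)+O\!\left(\epsilon R^{-1/2}\ln R\right)\|g\|_{C^1}.$$

*Proof.* By van der Corput's lemma [14], the integral of $e^{iR\cos\Omega t}$ over any part of a period is $O(R^{-1/2})$. Integration by parts gives the first bound.

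For the second, split the period into the intervals $|t-t_j|\le\pi/(2\Omega)$. By stationary phase, the integral of $e^{iR\cos\Omega t}$ over one of them is $\Omega^{-1}\sqrt{2\pi/R}\,e^{i(-1)^j\chi}+O(R^{-1})$. The difference $g-g(t_j)$ is $O(|t-t_j|)$. It contributes $O(R^{-1})$ on $|t-t_j|\le R^{-1/2}$, and $O(R^{-1}\ln R)$ on the rest after one integration by parts. ∎

Thus $\|F\|_*$ and $\|Q\|_*$ are $O(\epsilon)$ for $u$ bounded in $C^1$, even when $b$ is not small. Let $u=\mathrm{Re}(we^{i\omega t})$ with $w=x+iy$, and let $\simeq$ denote equality up to $o(\epsilon)$ as $R\to\infty$. For $q=1$ and $\alpha=0$, the lemma gives

$$F_1\simeq\epsilon\sin(\chi+x),\qquad Q_p\simeq\tfrac12[1+(-1)^p]\,\epsilon\cos(\chi+x). \tag{3}$$

For $q=2$, the values of $u$ at the turning points are $x,-y,-x,y$. With $c_\pm=\cos(\alpha\pm\chi)$ and $s_\pm=\sin(\alpha\pm\chi)$,

$$\begin{aligned}2F_1&\simeq\epsilon\,(c_+\sin x+ic_-\sin y),& Q_0&\simeq\tfrac\epsilon2(c_+\cos x+c_-\cos y),\\ Q_1&\simeq-\tfrac\epsilon2(s_+\sin x+is_-\sin y),& Q_2&\simeq\tfrac\epsilon2(c_+\cos x-c_-\cos y).\end{aligned} \tag{4}$$

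This is the square phase-space lattice of the resonantly kicked oscillator [15]. Related subharmonic states occur in single Josephson circuits [16].

At moderate amplitude we use the Bessel description familiar from SQUID theory [1,2]. For $\theta=\alpha+\mathrm{Re}(Ze^{i\omega t})$ and $r=|Z|$, the Jacobi–Anger expansion gives exactly

$$F_1=b\cos\alpha\,J_1(r)\frac Zr,\qquad |Q_1|=b|\sin\alpha\,J_1(r)|,\qquad |Q_2|=b|\cos\alpha\,J_2(r)|. \tag{5}$$

The harmonic $Q_2$ is the parametric pump acting on small oscillations of frequency near $\omega$. In each of Eqs. (3)–(5) it vanishes at infinitely many amplitudes, and we build all our stable states from these amplitudes.

## III. Two-dimensional SQUID lattices

Let $A$ be the nearest-neighbor adjacency matrix of the periodic $N\times N$ lattice, and let $K=I-\lambda A$. The model of Ref. [6] is

$$\ddot\phi+\gamma\dot\phi+K\phi+\beta\sin(2\pi\phi)=(1-4\lambda)(\phi_{dc}+\phi_{ac}\cos\Omega\tau), \tag{6}$$

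where $\phi=(\phi_{nm})$ and the sine acts on each site. An eigenvector of $A$ with eigenvalue $\mu$ has linear frequency $\omega_\mu=\sqrt{1-\lambda\mu}$, and a plane wave has $\mu=2\cos k_x+2\cos k_y$. We assume $-1/4<\lambda<0$. All frequencies then lie between $\omega_-=\sqrt{1-4|\lambda|}>0$ and the frequency $\omega_+=\sqrt{1+4|\lambda|}$ of the uniform mode.

We use Eq. (2) at each site, taking for $R\cos\Omega t$ the uniform linear response:

$$R=\frac{2\pi\phi_{ac}\,\omega_+^2}{|\omega_+^2-\Omega^2+i\gamma\Omega|}. \tag{7}$$

Choosing $R$ is therefore the same as choosing $\phi_{ac}$. Equation (6) becomes

$$\mathcal Lu+F(u)=0,\qquad \mathcal L=\partial_t^2+\gamma\partial_t+K, \tag{8}$$

and its variational equation is

$$\ddot\xi+\gamma\dot\xi+[K+Q(t)]\xi=0, \tag{9}$$

with $Q$ now a diagonal matrix.

Norms of lattice functions are maxima over sites, except for the Euclidean norm $|\cdot|_2$. Matrices carry the Euclidean operator norm unless stated otherwise. We call a periodic solution *stable* if every perturbation of $(\phi,\dot\phi)$ that is small at each site decays exponentially, with a size threshold, rate and prefactor independent of $N$. A power of the period map is then a contraction near the solution. Stable states therefore persist under small changes of all parameters, including site-dependent changes. Constants $C$ may depend on $\lambda$ and on the fixed data of each theorem, but not on $N$, $\beta$ or $\gamma$.

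Our first tool is a dimension-independent form of the theory of parametric resonance [17].

**Lemma 2.** *Let $K$ be any real symmetric matrix with spectrum in $[\omega_-^2,\omega_+^2]$, where $\omega_->0$. Let $Q$ be smooth, real, diagonal and $T$-periodic, with $\|Q\|_*+\gamma\le C\epsilon$ and $\epsilon$ small.*

*(a) Let $\mathcal R$ be a finite set of positive integers such that, for all other positive integers $p$, the frequency $p\omega$ stays a fixed distance from $[2\omega_-,2\omega_+]$. Then the propagator of Eq. (9) from $t'$ to $t\ge t'$ has norm at most $Ce^{-\rho(t-t')}$, where*

$$2\rho=\gamma-\frac1{\omega_-}\sum_{p\in\mathcal R}\max_{n,m}|(Q_{nm})_p|-C\epsilon^2. \tag{10}$$

*A periodic solution of Eq. (8) with $\rho>0$ is stable.*

*(b) If $K=\omega_\mu^2$ is a scalar and $\omega_\mu^2-\omega^2=O(\epsilon)$, the largest Floquet exponent is*

$$\frac1{2\omega}\Big[\mathrm{Re}\sqrt{|Q_2|^2-(\omega_\mu^2-\omega^2+Q_0)^2}-\gamma\omega\Big]+o(\epsilon). \tag{11}$$

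*Proof.* Put $\xi=e^{-\gamma t/2}\zeta$ and absorb $-\gamma^2/4$ into $Q_0$, so that $\ddot\zeta+(K+Q)\zeta=0$.

We first expand the period map. Let $G(t)=\int_0^t(Q-Q_0)$, which is $O(\epsilon)$ and vanishes at $0$ and $T$. Replace $Q$ by $cQ$ with $0\le c\le1$, and set $\varpi=\dot\zeta+cG\zeta$. Then

$$\dot\zeta=\varpi-cG\zeta,\qquad \dot\varpi=-(K+cQ_0+c^2G^2)\zeta+cG\varpi.$$

Hence the first two $c$-derivatives of the period map are $O(\epsilon)$ and $O(\epsilon^2)$, although $Q$ need not be small pointwise. We may compute the first derivative in the original variables. Let $W=K^{1/2}$, $B=W^{-1/2}QW^{-1/2}$ and $a=W^{1/2}\zeta-iW^{-1/2}\dot\zeta$. Then $\dot a=iWa+\frac i2B(a+\bar a)$. Writing $a$ for $a(0)$, we obtain

$$a(T)=e^{iWT}\Big[a+\frac i2\int_0^Te^{-iWt}B\,(e^{iWt}a+e^{-iWt}\bar a)\,dt\Big]+O(\epsilon^2|a|_2). \tag{12}$$

For (b), take $W=\omega$ and move $\omega_\mu^2-\omega^2$ into $Q$. The map (12) becomes

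$$a\mapsto a+\frac{iT}{2\omega}\big[(\omega_\mu^2-\omega^2+Q_0)a+Q_2\bar a\big]+O(\epsilon^2|a|),$$

and its eigenvalues give Eq. (11).

For (a), note that $e^{-iWt}Be^{iWt}$ is Hermitian. Equation (12) therefore gives

$$|a(T)|_2^2=|a|_2^2+\mathrm{Im}(a^{\mathsf T}Sa)+O(\epsilon^2|a|_2^2),\qquad S=\int_0^Te^{iWt}Be^{iWt}dt.$$

Expand $B$ in its Fourier series. The terms with $-p\in\mathcal R$ contribute at most $T\Sigma/\omega_-$ to $\|S\|$, where $\Sigma$ is the sum in Eq. (10).

For every other $p$, the matrix $W+p\omega/2$ is definite. Put $\mathcal WY=WY+YW$. The integral formula for the solution of a Lyapunov equation gives $\|(\mathcal W+p\omega)^{-1}\|\le C/(1+|p|)$. Define $Y_p=-i(\mathcal W+p\omega)^{-1}B_p$ and $Y=\sum Y_p$. These terms contribute exactly $e^{iWT}Ye^{iWT}-Y$ to $S$.

To bound $Y$, we use $\|B_p\|\le C(1+|p|)\epsilon$, which gives for $p\neq0$

$$Y_p=\frac{B_p}{ip\omega}+\frac{i\mathcal WB_p}{p^2\omega^2}+O(\epsilon p^{-2}).$$

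The sums of $B_p/(ip\omega)$ and $-B_p/(p\omega)^2$ over all $p\ne0$ are the values at $t=0$ of the first and second zero-mean antiderivatives of $B-B_0$. Both are $O(\epsilon)$, and so are $Y_0$ and the finitely many omitted terms. Thus $\|Y\|\le C\epsilon$.

It follows that $V(a)=|a|_2^2-\mathrm{Im}(a^{\mathsf T}Ya)$ equals $[1+O(\epsilon)]|a|_2^2$ and satisfies

$$V(a(T))\le(1+T\Sigma/\omega_-+C\epsilon^2)\,V(a).$$

The propagator over part of a period is bounded, by the system for $(\zeta,\varpi)$. Iterating and restoring the factor $e^{-\gamma t/2}$ proves Eq. (10).

It remains to pass to the maximum norm. Only neighbors are coupled, so an estimate with exponential weights bounds the influence of all sites farther than $D$ from a given site by $Ce^{C(t-t')-D}$. Take $D=(C+\rho)(t-t')$. By the Cauchy–Schwarz inequality, the nearer sites contribute at most $C(2D+1)e^{-\rho(t-t')}$. The propagator therefore decays at rate $\rho/2$ in the maximum norm, uniformly in $N$. The nonlinear remainder is at most $b\xi^2/2$ at each site, and Gronwall's inequality gives stability. ∎

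The arrangement of the amplitudes on the lattice does not enter Eq. (10), and the coupling enters only through the band edges.

Our second tool produces the solutions. We fix $\delta\in\mathbb R$ and $\kappa>0$ and consider a limit in which

$$\epsilon\to0,\qquad \omega^2=\omega_\mu^2-\epsilon\delta,\qquad \gamma\omega/\epsilon\to\kappa. \tag{13}$$

In Secs. III A and III B we also fix $\chi$, and take the number $R\equiv\chi+\pi/4\pmod{2\pi}$ nearest to $(2/\pi)(b\kappa/\gamma\omega_\mu)^2$. Then $R\to\infty$ and Eq. (13) holds as $\gamma/\min(1,\beta)\to0$. In Sec. III C we instead fix $R$ and put $\epsilon=b$.

Let $X$ be a closed space of $T$-periodic $C^1$ lattice functions, defined by a linear constraint that $\mathcal L$ and $F$ respect. Let $\mathsf P$ project the first harmonics occurring in $X$ onto $\ker(A-\mu)$, and put $\Pi f=2\,\mathrm{Re}(\mathsf Pf_1e^{i\omega t})$. We call $X$ *nonresonant* if, in the maximum norm, $\mathsf P$ is bounded and $K-p^2\omega^2+i\gamma p\omega$ has an inverse bounded by $C/(1+p^2)$ on the $p$th harmonics of $\ker\Pi$.

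**Lemma 3.** *Let $X$ be nonresonant. Let $\Phi(w)$ be the limit of $2F_1/\epsilon$ for $u=\mathrm{Re}(we^{i\omega t})$, evaluated at each site. Suppose that $w^0$ in the range of $\mathsf P$ is a zero of*

$$\Psi(w)=(\delta+i\kappa)w+\mathsf P\,\Phi(w), \tag{14}$$

*and that $w^0$ and $D\Psi(w^0)^{-1}$ are bounded independently of $N$. Then, sufficiently far along the limit (13), Eq. (8) has a solution $u=\mathrm{Re}(we^{i\omega t})+O(\epsilon)$ in $X$ with $w\to w^0$. It is the only solution in a ball of fixed radius about $\mathrm{Re}(w^0e^{i\omega t})$ in $X$. All estimates are uniform in $N$.*

*Proof.* We first show that

$$\|\mathcal L^{-1}(1-\Pi)f\|_{C^1}\le C\|f\|_*. \tag{15}$$

We may assume $\Pi f=0$. Let $f^{(1)}$ and $f^{(2)}$ be the zero-mean antiderivatives of $f-f_0$, and write the solution as $f^{(2)}+\tilde v$. Then $\mathcal L\tilde v=f_0-\gamma f^{(1)}-Kf^{(2)}$, which is bounded pointwise by $C\|f\|_*$. Summing the Fourier series bounds $\tilde v$. The equation then bounds $\dot{\tilde v}$, because each component of $\dot{\tilde v}$ vanishes at some time.

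Now write $u=\mathrm{Re}(we^{i\omega t})+v$ with $\Pi v=0$. Equation (8) is equivalent to

$$v+\mathcal L^{-1}(1-\Pi)F(u)=0,\qquad (\delta+i\gamma\omega/\epsilon)\,w+2\,\mathsf PF(u)_1/\epsilon=0.$$

On bounded sets, $F$ and its first two derivatives with respect to $u$ are $O(\epsilon)$ in $\|\cdot\|_*$. This follows from Lemma 1, and is immediate when $\epsilon=b$. By Eq. (15) and Lemma 1, the two left-hand sides converge in $C^1$ to $(v,\tilde\Psi(w,v))$, where $\tilde\Psi(w,0)=\Psi(w)$.

The limit map has bounded second derivatives. Its derivative at $(w^0,0)$ is block triangular with bounded inverse. Newton's iteration with this fixed derivative is therefore a contraction on a fixed ball. The first equation gives $v=O(\epsilon)$. ∎

In every case below, $\omega_+$ stays away from the integer multiples of $\Omega$. The same contraction on uniform functions of period $2\pi/\Omega$, with $\Pi=0$, then gives a solution $u^S=O(\epsilon)$. We call it the *synchronized state*.

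### A. Pattern formation

A black and white coloring of the lattice is *perfect* if every black site has $\nu_1\ge1$ white neighbors and every white site has $\nu_2\ge1$ black neighbors. Put $\sigma=\nu_1/(\nu_1+\nu_2)$, and let $\psi=\sigma$ on black sites and $\psi=\sigma-1$ on white sites. Counting neighbors gives $A\psi=\mu\psi$ with $\mu=4-\nu_1-\nu_2$.

The table lists examples of the types of pattern seen in Ref. [6]. In each, $N$ is a multiple of the modulus, and is even for the labyrinths.

| Pattern | Black sites | $(\nu_1,\nu_2)$ | $\mu$ |
|---|---|---|---|
| Wide stripes | $n\equiv0,1 \pmod 4$ | $(1,1)$ | $2$ |
| Narrow stripes | $n\equiv0\pmod3$ | $(2,1)$ | $1$ |
| Labyrinths | $(-1)^ng(n-m)=1$ | $(2,2)$ | $0$ |
| Spots | $n+2m\equiv0\pmod5$ | $(4,1)$ | $-1$ |
| Diagonal stripes | $n+m\equiv0\pmod3$ | $(4,2)$ | $-2$ |

For the labyrinths, $g:\mathbb Z_N\to\{\pm1\}$ is arbitrary. Indeed, a site has two consecutive neighbors on each adjacent diagonal, and these always have opposite colors.

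**Theorem 1.** *Fix $-1/4<\lambda<0$ and a pair $(\nu_1,\nu_2)$ with $\nu_1+\nu_2\le6$. (Any pair is allowed if $|\lambda|<3/20$.) There is $\gamma_0>0$ with the following property. For all $\beta>0$ and $\gamma<\gamma_0\min(1,\beta)$, one can choose $\phi_{ac}$ and $\Omega=\omega_\mu+O(\gamma)$, with $\phi_{dc}=0$, so that for every $N$:*

*(a) Every perfect coloring with this pair carries a stable solution with the period of the drive. SQUIDs of the same color move identically, and*

$$u=\pi\psi\,\mathrm{Re}\big[(1+2i)e^{i\Omega t}\big]+o(1).$$

*(b) The synchronized state is stable against uniform perturbations and unstable against perturbations with the profile $\psi$. If $\{\nu_1,\nu_2\}=\{1,4\}$, the instability is instead to plane waves with eigenvalue $\mu+O(\gamma)$, on all sufficiently large lattices.*

*Proof.* The hypothesis gives $\omega_\mu<\omega_+<2\omega_\mu$. Take $q=1$, and let $X$ consist of the functions that are constant on each color. Its spatial modes are $\psi$ and the uniform mode, so it is nonresonant, and $\mathsf Pf=(f_{\rm black}-f_{\rm white})\psi$. Choose

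$$\chi=\pi\left(\tfrac12-\sigma\right),\qquad \delta+i\kappa=\frac{4(-1+2i)}{5\pi}.$$

For $w=z\psi$ and $x=\mathrm{Re}\,z$, Eqs. (3) and (14) reduce to

$$(\delta+i\kappa)z+2\sin(\chi+\sigma x)-2\sin(\chi+\sigma x-x)=0.$$

At $z=\pi(1+2i)$ the two arguments are $\pm\pi/2$, and the equation reads $-4+4=0$. The cosines of both arguments vanish, so the derivative is multiplication by $\delta+i\kappa\ne0$. Lemma 3 gives the solution.

The same cosines appear in Eq. (3), so $Q_1$, $Q_2$ and $Q_3$ are $o(\epsilon)$ at every site. Lemma 2(a) with $\mathcal R=\{1,2,3\}$ gives $2\rho=\gamma-o(\gamma)$. This proves (a) for arbitrary perturbations, including those that do not respect the coloring.

For the synchronized state, Eq. (9) separates into eigenmodes of $A$. Here $Q_0\simeq Q_2\simeq\epsilon\sin\pi\sigma$ and $Q_3\simeq0$. Since $2\omega_\mu<2\omega_+<4\omega_\mu$, Lemma 2(a) applies to the uniform mode with $\mathcal R=\{3\}$ and shows that it decays. By Eq. (11), a mode with squared frequency $\omega^2+\epsilon\delta'$ grows for small $\epsilon$ if

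$$(\delta'+\sin\pi\sigma)^2+\kappa^2<\sin^2\pi\sigma. \tag{16}$$

For the mode $\psi$ we have $\delta'=\delta$, and this condition becomes $\sin\pi\sigma>2/\pi$. It holds for $1/4\le\sigma\le3/4$, which covers every pair except $\{1,4\}$. For that pair, $\sin(\pi/5)>\kappa$, so Eq. (16) still defines an open interval of $\delta'$. As $\mu=-1$ is interior to $[-4,4]$, every sufficiently large lattice has modes in the middle half of this interval. ∎

Part (b) is a Turing instability: the synchronized state resists uniform disturbances but yields to spatially modulated ones. For $\mu=0$ the drive is close to the geometric resonance, and it stabilizes all $2^N$ labyrinths simultaneously.

### B. Chimera states

In Theorem 1 the synchronized state is unstable, so it cannot serve as the coherent domain of a chimera. Driving at $\Omega=2$ removes this obstacle.

Call a Gaussian integer *even* or *odd* according to the parity of the sum of its real and imaginary parts. A *word* assigns a Gaussian integer $h(d)$ with $|h(d)|\le M$ to each diagonal $d=n-m\in\mathbb Z_N$.

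**Theorem 2.** *Fix $-1/4<\lambda<0$, $M\ge1$ and a tolerance $0<\eta<1$. There is $\gamma_0>0$ such that, for all $\beta>0$ and $\gamma<\gamma_0\min(1,\beta)$, one can choose $\phi_{ac}$ with the following properties at $\Omega=2$. For every even $N$, every word $h$ and every $\phi_{dc}\in\frac14\mathbb Z$, there is a $2\pi$-periodic solution with*

$$\big|u_{nm}(t)-\pi(-1)^n\,\mathrm{Re}[h(n-m)e^{it}]\big|<\eta. \tag{17}$$

*(a) On a diagonal with $h(d)=0$, all SQUIDs move identically, have exactly the period of the drive, and are within $O(\gamma)$ of the synchronized state.*

*(b) If $\phi_{dc}\in\frac12\mathbb Z$, the solution is stable whenever all letters of $h$ are even.*

*(c) If $\phi_{dc}\in\frac14+\frac12\mathbb Z$, the solution is unstable whenever some letter is zero. If also $|\lambda|<3/16$, it is stable whenever all letters are odd.*

*Proof.* Take $q=2$, $\omega=1$ and $\mu=\delta=0$. Let $X$ consist of the $2\pi$-periodic functions with

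$$u_{n+1,m+1}(t)=u_{nm}(t+\pi). \tag{18}$$

Equation (8) respects this constraint because the drive has period $\pi$. The odd harmonics of such a function alternate in sign along every diagonal, so $A$ annihilates them, diagonal by diagonal. In particular, $\mathsf P$ is the identity. For $|p|\ne1$ we have $|1-p^2|\ge1>4|\lambda|$, and $4|\lambda|$ is the maximum-norm size of $\lambda A$. A Neumann series shows that $X$ is nonresonant, uniformly in $N$.

The reduced equation therefore contains no coupling. By Eq. (4), at each site it reads

$$c_+\sin x=\kappa y,\qquad c_-\sin y=-\kappa x. \tag{19}$$

Fix $\chi\in(0,\pi/2)$ by $\tan\chi=\omega_-/(4M)$. Then $c_\pm\ne0$ for all the stated values of $\phi_{dc}$. At $\kappa=0$, each point $\pi h$ of $\pi\mathbb Z[i]$ is a nondegenerate root. For small $\kappa$, the finitely many roots with $|h|\le M$ continue to nondegenerate roots $z(h)=\pi h+O(\kappa)$, with $z(-h)=-z(h)$.

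We fix $\kappa$ small, depending only on $\lambda$, $M$ and $\eta$, so that $|z(h)|\le4M$, $|z(h)-\pi h|<\eta/2$ and the inequalities below hold. Lemma 3, applied to $w^0_{nm}=(-1)^nz(h(n-m))$, gives Eq. (17).

(a) For $u\in X$, the coupling term $Au$ involves only even harmonics. Shifting time by $\pi$ on a single diagonal therefore maps solutions in $X$ to solutions in $X$. If $h(d)=0$, this shift on diagonal $d$ preserves the ball in Lemma 3. By uniqueness it fixes the solution. Thus $u$ has period $\pi$ on that diagonal, and by Eq. (18) it is the same at all its sites. Its first harmonic vanishes there, so $u=O(\epsilon)=O(\gamma)$.

(b) Here $c_+=c_-=\pm\cos\chi$ and $|s_\pm|=\sin\chi$. For an even letter, $\cos x=\cos y+O(\kappa^2)$. Equations (4) and (19) give, at every site,

$$\frac{|Q_2|}{\epsilon}=O(\kappa^2)+o(1),\qquad \frac{|Q_1|}{\epsilon}=\tfrac12\kappa|z|\tan\chi+o(1)\le\tfrac12\kappa\omega_-+o(1).$$

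Since $2\omega_+<3$, we may take $\mathcal R=\{1,2\}$. Equation (10) gives $2\rho\ge\epsilon[\kappa/2-O(\kappa^2)-o(1)]>0$.

(c) Here $c_+=-c_-=\pm\sin\chi$. Suppose $h(d)=0$, and consider the perturbation equal to $(-1)^n\xi(t)$ on diagonal $d$ and zero elsewhere. It is annihilated by $A$. By (a), it obeys a scalar equation with $K=1$, $Q_0\simeq0$ and $|Q_2|\simeq\epsilon\sin\chi$. Its exponent (11) is $\frac\epsilon2(\sin\chi-\kappa)+o(\epsilon)$, which is positive for small $\kappa$.

For an odd letter, $\cos x=-\cos y+O(\kappa^2)$, so again $|Q_2|/\epsilon=O(\kappa^2)+o(1)$. If $|\lambda|<3/16$, then $2\omega_->1$ and we may take $\mathcal R=\{2\}$. Hence $\rho>0$. ∎

To obtain a chimera, set $h=0$ on any chosen bands of diagonals and pick nonzero even letters at random elsewhere. The first domain follows the drive coherently. In the second, the SQUIDs have twice the period, with amplitudes and phases that vary irregularly from one diagonal to the next.

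The local curvature $|(4-A)\phi|$, used in Ref. [6] to measure coherence, separates the two domains. It is $O(\gamma)$ in the first and oscillates with amplitude close to $2|h(d)|$ in the second. The number of available letters grows like $\pi M^2/2$, and $M=2$ already gives $9^N$ stable solutions at one drive.

If $\gamma_0$ is allowed to depend on $N$, the diagonal symmetry can be dropped. Let $H$ be any of the finitely many Gaussian-integer arrays with $AH=0$ and $|H_{nm}|\le M$, for example

$$H_{nm}=(-1)^n[h(n-m)+h'(n+m)].$$

Take $\alpha=\chi=0$, let $X$ contain all $2\pi$-periodic functions, and let $\mathsf P$ be the orthogonal projection onto $\ker A$. This space is nonresonant, with constants depending on $N$. At $\kappa=0$, the array $2\pi H$ is a zero of $\Psi$ with $D\Psi=I$. It continues to $w^0=2\pi H+O(\kappa)$, for which $Q_1\simeq0$ and $|Q_2|/\epsilon=O(\kappa^2)+o(1)$. Lemmas 2 and 3 then give a stable solution. These chimeras can be disordered in both diagonal directions, with coherent domains that are bounded rectangles.

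Some restriction on the loss is necessary in Theorems 1 and 2. The difference of any two solutions of Eq. (6) satisfies Eq. (9) with some $Q$ bounded by $b$. Suppose $\gamma<2\omega_-$, and put $\zeta=e^{\gamma t/2}\xi$ and $E=|\dot\zeta|_2^2+\zeta^{\mathsf T}(K-\gamma^2/4)\zeta$. Then

$$\dot E=-2\dot\zeta^{\mathsf T}Q\zeta\le bE\big/\sqrt{\omega_-^2-\gamma^2/4}.$$

If $b<\gamma\sqrt{\omega_-^2-\gamma^2/4}$, every solution therefore converges to a uniform one, whatever the drive. For small $\beta$, the hypothesis $\gamma<\gamma_0\beta$ is thus optimal up to the constant.

### C. Interplay of patterns

Theorem 2 already describes control by the dc flux. Chimeras are stable at $\phi_{dc}=0$. At $\phi_{dc}=1/4$, a single coherent diagonal makes any of the states (17) unstable, while for $|\lambda|<3/16$ the labyrinths with $h=\pm1$ are stable. At $\phi_{dc}=1/2$ the chimeras are stable again.

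We now prove the coexistence of synchrony, patterns and chimeras near the geometric resonance, where Ref. [6] observed it. Let $r_1\approx5.136$ and $r_2\approx8.417$ be the first two positive zeros of $J_2$. Put $e_1=J_0(r_1)\approx-0.132$ and $e_2=J_0(r_2)\approx0.064$. Since $r_2<3r_1$, there is a unique $z$ with

$$|r_1-z|=r_1,\qquad |r_1+z|=r_2,\qquad \mathrm{Im}\,z>0.$$

Define

$$\delta=-\frac{e_1+3e_2}{4}\cos\alpha,\qquad \kappa=\frac{e_2-e_1}{4}\sqrt{\frac{9r_1^2-r_2^2}{r_2^2-r_1^2}}\,\cos\alpha\approx0.095\cos\alpha. \tag{20}$$

**Theorem 3.** *Fix $-1/4<\lambda<0$ and an integer $n_b\ge1$. Let $\phi_{dc}=0$, or fix any $|\phi_{dc}|<1/4$ if $|\lambda|<3/16$. Set $R=r_1$, $\Omega^2=1-\delta b$ and $\gamma\Omega=\kappa b$. There are $b_0$ and $N_0$ such that the following holds for $b<b_0$ and even $N>N_0$. Every $g:\mathbb Z_N\to\{0,\pm1\}$ whose support is a union of at most $n_b$ intervals carries a stable solution with the period of the drive, given by*

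$$2\pi\phi_{nm}=\alpha+\mathrm{Re}\big\{[r_1+(-1)^ng(n-m)z]\,e^{i\Omega t}\big\}+O\big(\sqrt{b+1/N}\big). \tag{21}$$

The choice $g=0$ is the synchronized state, and a $g$ without zeros is a labyrinth. The other choices are chimeras whose incoherent part is a labyrinth. They resemble the chimeras with a Turing-like half shown in Fig. 8(a) of Ref. [6].

*Proof.* Take $q=1$, $\mu=0$ and $\epsilon=b$. We first construct the labyrinths, using the space $X$ of Theorem 1, with $\psi=\pm1/2$ and $w=2z\psi$.

Put $f(Z)=2J_1(|Z|)Z/|Z|$. The identities $2J_1/r=J_0+J_2$ and $2J_1'=J_0-J_2$ show that, on the circle $|Z|=r_i$, we have $f(Z)=e_iZ$ and $Df=e_iI$. By Eq. (5), the reduced equation is

$$2(\delta+i\kappa)z+\cos\alpha\,[f(r_1+z)-f(r_1-z)]=0.$$

The definition of $z$ gives

$$\frac{r_1}{z}=\frac12-\frac i2\sqrt{\frac{9r_1^2-r_2^2}{r_2^2-r_1^2}},$$

so Eq. (20) is exactly the condition that $z$ be a root. The derivative is multiplication by $2(\delta+i\kappa)+(e_1+e_2)\cos\alpha$, which has positive imaginary part. Lemma 3 gives the motions $u^\pm=\pm\mathrm{Re}(ze^{i\Omega t})+O(b)$ of the two colors. The error is $O(b)$ because the starting point of the Newton iteration has a residual of that size.

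The three motions $u^+,u^-,u^S$ have amplitudes $r_2,r_1,r_1$ up to $O(b)$. By Eq. (5), each has $Q_2=O(b^2)$. The first harmonic $Q_1$ is $O(b^2)$ if $\phi_{dc}=0$, and it can be left out of $\mathcal R$ if $|\lambda|<3/16$. Hence Eq. (10) gives $\rho\ge\gamma/4$ for any arrangement of these motions, and for any sufficiently small uniform perturbation of such an arrangement. Only existence remains to be proved.

Let $U_{nm}=u^S$ where $g(n-m)=0$, and $U_{nm}=u^\pm$ where $(-1)^ng(n-m)=\pm1$. A site receives from an adjacent diagonal either $2u^S$ or $u^++u^-$, and these differ by $O(b)$. The residual $\Delta=\mathcal LU+F(U)$ therefore depends only on $d$ and $t$. It is $O(b)$ and vanishes outside the at most $4n_b$ diagonals next to an interface.

We work with $T$-periodic functions satisfying $u_{n+2,m+2}=u_{nm}$. They have $2N$ independent components, and we denote by $\|\cdot\|_\sharp$ the maximum in time of the Euclidean norm of these components.

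The interfaces radiate waves, which we describe by $v=-\mathcal L^{-1}\Delta$. On functions of $d$ alone, $A$ has the symbol $4\cos k$. The harmonics of $v$ with $|p|\ne1$ are nonresonant and contribute $O(b)$ to $\|v\|_\sharp$. For the first harmonic, the symbol of $\mathcal L$ is $-4\lambda\cos k+b(\delta+i\kappa)$. Parseval's identity gives

$$\|v_1\|_\sharp^2\le\frac CN\sum_{k\in(2\pi/N)\mathbb Z_N}\frac{b^2}{\cos^2k+b^2}\le C\Big(b+\frac1N\Big).$$

The last step compares the sum with its integral, the summand being at most one and monotone on four intervals. Thus $\|v\|_\sharp\le C\eta$, where now $\eta=\sqrt{b+1/N}$.

Let $Q$ be the stiffness along $U$. Lemma 2(a) and Duhamel's formula show that $(\mathcal L+Q)^{-1}$ has norm at most $C/b$ in $\|\cdot\|_\sharp$. The function $u=U+v+\tilde v$ solves Eq. (8) if

$$\tilde v=-(\mathcal L+Q)^{-1}\big[Qv+\mathcal N(v+\tilde v)\big],\qquad \mathcal N(\xi)=F(U+\xi)-F(U)-Q\xi.$$

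We have $\|Qv\|_\sharp\le Cb\eta$. On a ball of radius $O(\eta)$, the map $\mathcal N$ has Lipschitz constant $O(b\eta)$, since $\|\cdot\|_\sharp$ dominates the maximum norm. For small $\eta$, the right-hand side is therefore a contraction on a ball of radius $C\eta$. Its fixed point gives Eq. (21). This solution is within $O(\eta)$ of $U$ at every site, so it is stable on the full lattice. ∎

The drive in Theorem 3 is moderate. By Eq. (7), $\phi_{ac}\to3.27\,|\lambda|/(1+4|\lambda|)$ as $b\to0$, which is about $0.06$ for $\lambda=-0.02$. Inserting the values $b=0.86$ and $\gamma=0.024$ of Ref. [6] into Eq. (20) gives $\phi_{dc}\approx0.20$ and $\Omega\approx1.00$. The coexistence in Ref. [6] was found at $\phi_{ac}=0.06$, $\lambda=-0.03$, $\phi_{dc}=0.2$ and $\Omega=1.03$. This comparison is only indicative, since we have not shown that $b=0.86$ lies below $b_0$.

## IV. Conclusions

We have proved that a square SQUID lattice in a uniform sinusoidal flux has stable stripes, spots, labyrinths and chimera states for every $\beta>0$ and every $-1/4<\lambda<0$, provided the loss is small enough. The number of stable states at a single drive grows at least exponentially with $N$, and their stability bounds do not deteriorate with $N$. The dc flux switches the chimeras off and on. For small $\beta$, synchrony, labyrinths and chimeras coexist near the geometric resonance.

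The results have several limitations. The thresholds $\gamma_0$ and $b_0$ are not computed, so the particular simulations of Ref. [6] are not certified. Theorems 1 and 2 use a strong drive, with $\phi_{ac}$ of order $(\beta/\gamma)^2$, and $\Omega=2$ lies above the experimental frequency range quoted in Ref. [6]. Our chimeras are periodic in time, so their incoherence is spatial, and their interfaces run along lattice diagonals. Stability is local, and we do not determine which state random initial data select. Finally, the nearest-neighbor model becomes a less accurate description of a real array as $|\lambda|$ grows.

The criterion (10) is not tied to the square lattice, since the estimate holds for any symmetric positive coupling matrix, including the full dipolar one. It also gives a prediction that imaging [3] could test: at small $\beta$ and near the geometric resonance, patterns whose local amplitudes lie near the zeros of $J_2$ should relax at the full rate $\gamma/2$.
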